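\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Sd}{\mathcal{S}^m_{\mathrm{diff}}}
\newcommand{\Sh}{\mathcal{S}^m_{\mathrm{hom}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Generic equivalence of classical and quantum completeness]{Generic equivalence of classical and quantum completeness on closed manifolds}
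\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that completeness of the Hamilton flow and essential self-adjointness are equivalent for generic operators on a closed manifold of any dimension $n\geq2$. For a $C^1$-open and dense set of principal symbols of differential or pseudodifferential operators of a given order $m>1$, both properties are equivalent to ellipticity, whatever the lower order terms are. In particular, the Laplacian of a $C^1$-generic indefinite metric on a closed manifold has infinite deficiency indices. The proof shows that an attractor of incomplete bicharacteristics destroys essential self-adjointness, and that a small perturbation of the symbol creates one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and history}

Let $P$ be a symmetric operator on a closed manifold $M$ with real principal symbol $p$. There are two senses in which it may define a dynamics for all times:
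\begin{itemize}
\item it is \emph{classically complete} if the vector field $H_p=\pa_\xi p\cdot\pa_x-\pa_xp\cdot\pa_\xi$ is complete;
\item it is \emph{quantum complete} if $P$ is essentially self-adjoint on $C^\infty(M)$.
\end{itemize}
Colin de Verdi\`ere and Le Bihan \cite{CB} conjectured that the two notions coincide for differential operators on closed manifolds. They also asked for extensions of their results to Lorentzian manifolds of higher dimension and to pseudodifferential operators. Both properties hold for elliptic operators and for operators of order at most one. The other published evidence is mostly in dimensions one and two:
\begin{itemize}
\item In \cite{CB} the equivalence is proved for second order operators on the circle whose leading coefficient has zeros of finite order. It is also proved for a $C^\infty$-open and dense set of Lorentzian metrics on the two-torus, where both properties fail. The classical half of this last statement goes back to Carri\`ere and Rozoy \cite{CR}.
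\item Taira \cite{T} treats all real principal type operators on the circle. For order $m>1$, both properties are equivalent to ellipticity, and perturbations of order $m-\kappa$ with $\kappa>\frac12$ are allowed.
\end{itemize}
The results for wave operators in higher dimensions use special structure:
\begin{itemize}
\item Essential self-adjointness holds on standard locally symmetric spaces \cite{KK}; see also \cite{MO}.
\item On non-compact manifolds it holds for non-trapping asymptotically Minkowski metrics \cite{NT,V2}, but it does not follow from geodesic completeness \cite{K}.
\end{itemize}
The purpose of this paper is to prove the equivalence for generic operators, in every dimension and for every order $m>1$.

\subsection{Results on classical and quantum completeness}

Throughout, $M$ is closed and connected, of dimension $n\geq2$. We fix an auxiliary Riemannian metric, with unit cosphere bundle $\pi:S^*M\to M$. Let $\cS$ be either of the following spaces of smooth real functions on $T^*M\setminus0$:
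\begin{itemize}
\item $\Sd$, for an integer $m\geq2$: the homogeneous polynomials of degree $m$ in $\xi$;
\item $\Sh$, for a real $m>1$: the positively homogeneous functions of degree $m$ in $\xi$.
\end{itemize}
The $C^1$ topology on $\cS$ is that of $C^1(S^*M)$. On $\Sd$ it is the $C^1$ topology of the coefficients. We put
\[
\Sigma=\{p=0\}\cap S^*M,
\]
so that $p$ is elliptic exactly when $\Sigma=\emptyset$.

We write $P\in\cQ(p)$ if $P\in\Psi^m$ is symmetric on $C^\infty(M)$ for some smooth positive density, and $P-\Op(p)\in\Psi^{m-\kappa}$ for some $\kappa>0$. This includes every symmetric differential operator with principal symbol $p$.

\begin{thm}\label{main}
There is a subset $\cU\subset\cS$, open and dense in the $C^1$ topology, such that for $p\in\cU$ the following conditions are equivalent:

\noindent$(i)$ $H_p$ is complete on $T^*M\setminus0$.

\noindent$(ii)$ Every $P\in\cQ(p)$ is essentially self-adjoint on $C^\infty(M)$.

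\noindent$(iii)$ Some $P\in\cQ(p)$ is essentially self-adjoint on $C^\infty(M)$.

\noindent$(iv)$ $p$ is elliptic.

\noindent If they fail, then every $P\in\cQ(p)$ has an infinite deficiency index, and $H_{p+v}$ is incomplete for every real symbol $v$ of order less than $m$.
\end{thm}

\begin{rem}
In \cite{CB} the Hamiltonian includes the subprincipal symbol. By the last assertion of the theorem, this makes no difference on $\cU$.
\end{rem}

If completeness is required to be stable, the equivalence holds for every symbol.

\begin{cor}\label{stable}
For any $p\in\cS$ the following conditions are equivalent:

\noindent$(i)$ $H_q$ is complete for all $q$ in a $C^1$-neighborhood of $p$.

\noindent$(ii)$ $\cQ(q)$ contains an essentially self-adjoint operator for all $q$ in a $C^1$-neighborhood of $p$.

\noindent$(iii)$ $p$ is elliptic.
\end{cor}

\begin{cor}\label{lorentz}
Fix an indefinite signature. There is a $C^1$-open and dense set of smooth metrics $g$ of this signature on $M$ for which both deficiency indices of $\Box_g$ on $C^\infty(M)$ are infinite. These metrics have incomplete null, timelike and spacelike geodesics.
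\end{cor}

Theorem \ref{main} is proved in Subsection \ref{pfmain}, and the corollaries in Section \ref{pfcor}.

\subsection{Results on the deficiency indices}

The set $\cU$ consists of the elliptic symbols and of those $p$ for which $p$ or $-p$ has an escaping function in the following one-sided sense.

\begin{defn}\label{escdef}
A smooth real function $k$ on $T^*M\setminus0$, homogeneous of degree one, is an \emph{escaping function} of $p$ if $\Sigma\cap\{k\geq0\}$ is non-empty and $H_pk>0$ on this set.
\end{defn}

Nothing is required on $\Sigma\cap\{k<0\}$. By Lemma \ref{attractor}, such a function exists whenever the flow on $\Sigma$ has an attractor on which $dp\neq0$ and over which all trajectories of $H_p$ are forward incomplete. The attractor may be fractal.

\begin{thm}\label{deficiency}
Let $m>1$ and $p\in\Sh$. If $p$ has an escaping function, then
\[
\dim\Ker(P^*+i)=\infty\quad\text{for every }P\in\cQ(p).
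\]
If $\Sigma\neq\emptyset$ and $H_pk>0$ on all of $\Sigma$ for some real $k$ homogeneous of degree one, then both deficiency indices of every $P\in\cQ(p)$ are infinite.
\end{thm}

The proof is given in Section \ref{secquantum}.

\begin{rem}
$(1)$ In \cite[\S1.6]{T} it is suggested that a global escaping function might exclude essential self-adjointness in higher dimensions. Two obstacles are pointed out there: the radial source need not be smooth, and it need not carry an invariant half-density. Theorem \ref{deficiency} requires neither property, and it allows every $\kappa>0$.

$(2)$ If $n=2$, a function $k$ with $H_pk>0$ on $\Sigma$ exists for a $C^\infty$-dense set of $p\in\Sh$, by \cite{Gi} and \cite[\S6]{C}. Thus for pseudodifferential operators on surfaces $\cU$ is $C^\infty$-dense.
\end{rem}

\subsection{Relation to scattering theory and contact geometry}

Incomplete trajectories on a closed manifold leave through fiber infinity. As explained in \cite{T}, this makes the question a scattering problem, in which $\Im(u,Pu)$ is the flux of $u$ through infinity. Essential self-adjointness means that this flux vanishes whenever $u$ and $Pu$ lie in $L^2$.

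Functions with $H_pk>0$ on all of $\Sigma$ were used by Colin de Verdi\`ere \cite{C} for operators of order zero. He characterized their existence by an attractor-repeller structure, and Lemma \ref{attractor} is a one-sided version of his construction. In contact geometry their existence means that $\Sigma$ is a convex hypersurface of $S^*M$. Convex hypersurfaces are $C^\infty$-dense in contact three-manifolds \cite{Gi} and $C^0$-dense in general \cite{BCHH}. These results do not give Theorem \ref{main}. We need $C^1$-small perturbations, and in $\Sd$ they must also be polynomial on each fiber.

\subsection{Idea of the proof of Theorem \ref{main}}

The analytic part has three steps.
\begin{itemize}
\item We prove an a priori estimate inside the trapping region $\{k>0\}$. It is a variant of the radial estimates of Melrose and Vasy \cite{Me,V1}; see also \cite[Appendix E]{DZ}.
\item By duality, as in \cite{DH}, we solve $Pw=f$ up to an error, with $w\in L^2$ microlocalized in the trapping region.
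\item We build a WKB state along a \emph{short} bicharacteristic segment entering that region, and remove its error at the forward end by the previous step. The result has non-zero flux.
\end{itemize}
Correcting a quasimode by an outgoing solution is the scheme of \cite{T}. The difference is that our quasimode stays away from the radial set, so the geometry of that set plays no role.

The geometric part produces a sink. If there is no radial point and $n\geq3$, we steer a bicharacteristic by a small force until it closes up and projects to an embedded circle in $M$. The force is then realized by a perturbation supported in a thin tube. A second perturbation, which acts as a system of three lenses, makes the closed orbit attracting or repelling. The use of control theory and thin tubes is inspired by Rifford's $C^1$ closing lemma for Riemannian geodesics \cite{R} and by Franks-type lemmas such as \cite{LRR}. The new difficulty on $\{p=0\}$ is that the linearized control system along a bicharacteristic is never controllable, since it preserves $\Ker(\xi\cdot dx)$. We therefore linearize along curves on which the force does not vanish.

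\subsection{Possible generalization to finer topologies}

We do not know whether Theorem \ref{main} holds in the $C^2$ topology for $n\geq3$. For $\Sh$ a different mechanism would be needed, because our set $\cU$ is not $C^2$-dense there. Indeed, Chaidez \cite{Ch} constructs closed hypersurfaces in a Darboux ball whose characteristic flow is $C^2$-robustly transitive. An escaping function excludes transitivity, since every orbit crosses the non-empty hypersurface $\Sigma\cap\{k=0\}$ at most once. We make no claim about the equivalence for individual symbols outside $\cU$.

\subsection{Notation}

The inner product $(\cdot,\cdot)$ of $L^2$ is linear in the second variable. The norms of $L^2$ and $H^s$ are $\|\cdot\|$ and $\|\cdot\|_s$. We identify conic subsets of $T^*M\setminus0$ with subsets of $S^*M$. The adjoint $P^*$ of $P|_{C^\infty(M)}$ has domain $D_{\max}=\{u\in L^2\mid Pu\in L^2\}$. We always take $0<\kappa\leq1$, which is no loss of generality.

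\section{Pseudodifferential operators}

We use the standard classes $\Psi^s$ of type $(1,0)$, for which we refer to \cite[Appendix E]{DZ}. Homogeneous symbols are cut off near the zero section before they are quantized. The following facts are the elliptic estimate, the sharp G\aa rding inequality and the commutator formula.

\begin{lem}\label{calculus}
Let $a$ be real and homogeneous of degree $s$, and let $A=\Op(a)$. The following hold for all $\sigma,N\in\R$ and $u\in C^\infty(M)$.

\noindent$(i)$ If $R\in\Psi^r$ and $\WF(R)\subset\{a\neq0\}$, then $\|Ru\|_{\sigma-r}\leq C\|Au\|_{\sigma-s}+C\|u\|_{-N}$. If moreover $r=2\sigma$, then $|(u,Ru)|\leq C\|Au\|^2_{\sigma-s}+C\|u\|^2_{-N}$.

\noindent$(ii)$ If $q\geq0$ is homogeneous of degree $2\sigma+1$ and $\operatorname{supp}q\subset\{a\neq0\}$, then
\[
\Re(u,\Op(q)u)\geq-C\|Au\|^2_{\sigma-s}-C\|u\|_{-N}^2.
\]

\noindent$(iii)$ If $P\in\cQ(p)$, then $i[P,A^*A]-\Op(H_pa^2)$ belongs to $\Psi^{2s+m-1-\kappa}$ and has wavefront set in $\operatorname{supp}a$. Moreover $(u,i[P,A^*A]u)=2\Im(Au,APu)$.
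\end{lem}

An $L^2$-bounded family $f_h$, $0<h\ll1$, is \emph{microlocalized} in an open set $\Omega\subset T^*M\setminus0$ if $f_h=\Op_h(a)f_h+O(h^\infty)$ in $C^\infty(M)$ for some $a\in C_c^\infty(\Omega)$; see \cite[Chapter 8]{Z}. Then $\|f_h\|_s=O(h^{-s})$ for all $s$, and $Bf_h=O(h^\infty)$ if $B\in\Psi^0$ and $\WF(B)\cap\Omega=\emptyset$.

We detect deficiency by the following criterion.

\begin{lem}\label{flux}
If $\Im(u,Pu)<0$ for all non-zero $u$ in an $N$-dimensional subspace of $D_{\max}$, then $\dim\Ker(P^*+i)\geq N$.
\end{lem}

\begin{proof}
By von Neumann's decomposition \cite[\S X.1]{RS}, $u=u_0+u_++u_-$, where $u_0$ is in the domain of the closure of $P$ and $P^*u_\pm=\pm iu_\pm$. Then $\Im(u,Pu)=\|u_+\|^2-\|u_-\|^2$. Hence $u\mapsto u_-$ is injective on the subspace.
\end{proof}

\section{Escaping function and classical trajectories}

\subsection{The flow at fiber infinity}

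In the polar decomposition $T^*M\setminus0=S^*M\times(0,\infty)$ we write
\[
H_p=|\xi|^{m-1}(X+\beta\,\xi\cdot\pa_\xi),
\]
where $X$ is a vector field and $\beta$ a function on $S^*M$. The flow $\varphi_t$ of $X$ preserves $\Sigma$. Along a trajectory of $H_p$ lying over $\varphi_{[0,T]}(z)$, the length $|\xi|$ is multiplied by $\exp\int_0^T\beta(\varphi_tz)\,dt$. For one period of a closed orbit we call this factor the \emph{multiplier} $\mu$.

Let $\alpha=\xi\cdot dx|_{S^*M}$ be the contact form. On $\{p=0\}$, the field $H_p$ lies in the kernels of $\xi\cdot dx$ and of its differential. Hence, on the part of $\Sigma$ where $dp\neq0$,
\begin{equation}\label{contact}
\alpha(X)=0,\qquad \mathcal{L}_X\alpha=-\beta\alpha .
\end{equation}

\begin{lem}\label{escprop}
Let $k$ be an escaping function of $p$.

\noindent$(i)$ $k$ is an escaping function of every symbol $C^1$-close to $p$.

\noindent$(ii)$ $\Sigma\cap\{k=0\}\neq\emptyset$.

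\noindent$(iii)$ $H_{p+v}$ is incomplete for every real symbol $v$ of order $m-\kappa$. Moreover, $H_p$ has incomplete trajectories in each of the sets $\{p=0\}$, $\{p>0\}$ and $\{p<0\}$.
\end{lem}

\begin{proof}
By compactness there are $c,\delta>0$ such that
\begin{equation}\label{kpos}
H_pk\geq 2c|\xi|^m\quad\text{on }\{k\geq0,\ |p|\leq\delta|\xi|^m\}.
\end{equation}
Following the flow for a short time, we find $z\in\Sigma$ with $k(z)>0$. Since $dp(z)\neq0$, the symbol $p$ changes sign near $z$. These facts give $(i)$.

If $(ii)$ failed, then $\{p=0,\ k=1\}$ would be non-empty and compact. It is a symplectic submanifold of $T^*M$ of dimension $2n-2>0$, because $H_pk\neq0$ there. Its symplectic form is exact, which contradicts Stokes' theorem.

For $(iii)$, start a trajectory of $H_{p+v}$ at the dilate $Rz$, with $R$ large. As long as $k\geq Rk(z)$, we have $|\xi|\geq c'R$. Conservation of $p+v$ then gives $|p|\leq C|\xi|^{m-\kappa}\leq\delta|\xi|^m$. By \eqref{kpos} and $H_vk=O(|\xi|^{m-\kappa})$, we obtain $\dot k\geq c|\xi|^m\geq c''k^m$. Since $m>1$, $k$ blows up in finite time. If $v=0$, the same argument applies to all initial points near $Rz$.
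\end{proof}

\subsection{Construction of an escaping function}

An \emph{attractor} is a non-empty compact invariant set $K\subset\Sigma$, with $dp\neq0$ on $K$, which is asymptotically stable for the flow on $\Sigma$.

\begin{lem}\label{attractor}
Suppose that $K$ is an attractor and that $|\xi|$ is unbounded along every forward trajectory of $H_p$ over $K$. Then $p$ has an escaping function.
\end{lem}

\begin{proof}
By compactness there is $T_0$ such that every $z\in K$ satisfies $\int_0^t\beta(\varphi_sz)\,ds>1$ for some $t\in(0,T_0]$. Concatenating such segments, we find $T$ with $\int_0^T\beta\circ\varphi_t\,dt>0$ on $K$. Put $g=T^{-1}\int_0^T(T-t)\,\beta\circ\varphi_t\,dt$. Then
\[
\beta_1:=\beta+Xg=\frac1T\int_0^T\beta\circ\varphi_t\,dt>0\quad\text{on }K.
\]
Choose compact neighborhoods $N_0\subset\operatorname{int}N_1$ of $K$ in $\Sigma$ as follows. The set $N_0$ is forward invariant, and $N_1$ lies in the basin of $K$ and in $\{\beta_1>0,\ dp\neq0\}$. Let $\psi\geq0$ be a smooth function on $S^*M$ with zero set $N_0$. The function $\ell=\int_0^\infty\psi\circ\varphi_t\,dt$ is smooth near $N_1$ in $\Sigma$, because orbits enter $N_0$ in a locally bounded time. It vanishes exactly on $N_0$, and $X\ell=-\psi$.

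Take $\delta>0$ smaller than all values of $\ell$ on $\pa N_1$. Choose $b\in C^\infty(S^*M)$ equal to $\delta-\ell$ on a neighborhood in $\Sigma$ of $N_1\cap\{\ell\leq\delta\}$, and negative on the rest of $\Sigma$. Then $k=|\xi|e^gb$ satisfies
\[
H_pk=|\xi|^me^g(\psi+\beta_1b)\quad\text{on }\Sigma\cap\{b\geq0\}.
\]
The right side is positive, since $b=\delta$ where $\psi=0$.
\end{proof}

We call an orbit of $X$ in $\Sigma$, on which $dp\ne0$, a \emph{sink} in each of the following two cases:
\begin{itemize}
\item it is a stationary point with $\beta>0$, and the linearization of $X|_\Sigma$ has its spectrum in $\{\Re\lambda<0\}$;
\item it is a closed orbit with $\mu>1$, and its linearized return map in $\Sigma$ has spectral radius less than one.
\end{itemize}
A sink satisfies the hypotheses of Lemma \ref{attractor}.

\section{Escaping function and deficiency indices}\label{secquantum}

Let $k$ be an escaping function of $p$, let $P\in\cQ(p)$, and put $b=k/|\xi|$. We have $H_pb>0$ on $\Sigma\cap\{b=0\}$. After multiplying $k$ by a large constant, we may therefore assume that $H_pb>0$ on $\Sigma\cap\{0\leq b\leq3\}$. By compactness there are $c_0,C_0>0$ such that
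\begin{equation}\label{positivity}
\begin{aligned}
H_pb+C_0|\xi|^{-m-1}p^2&\geq c_0|\xi|^{m-1}&&\text{on }\{1\leq b\leq3\},\\
k^{-1}H_pk+C_0|\xi|^{-m-1}p^2&\geq c_0|\xi|^{m-1}&&\text{on }\{b\geq1\}.
\end{aligned}
\end{equation}

\subsection{Solvability in the trapping region}

Let $0<\delta<\frac12$. Choose $B,B'\in\Psi^0$ with homogeneous symbols such that
\begin{equation}\label{cutoffs}
\begin{aligned}
&\WF(B)\subset\{b>1+\delta\},&&\WF(I-B)\subset\{b<1+2\delta\},\\
&\WF(B')\subset\{b>1-\delta\},&&B'\text{ is elliptic on }\{b\geq1\}.
\end{aligned}
\end{equation}

\begin{prop}\label{apriori}
There is $C>0$ such that $\|Bu\|_{m-1}\leq C\|B'Pu\|+C\|u\|$ for all $u\in C^\infty(M)$.
\end{prop}

\begin{proof}
Put $\sigma_j=m-1-\frac{j\kappa}2$ and $s_j=\sigma_j-\frac{m-1}2$. Let $J$ be the first index with $\sigma_J\leq0$, and choose levels $1+\delta=t_0>t_1>\dots>t_J=1$. Let $\psi$ be smooth and non-decreasing, with $\psi(t)=t$ for $t\leq2$ and $\psi$ constant for $t\geq3$. For a large $\gamma>0$ define
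\[
\chi_j(t)=\begin{cases}e^{-\gamma/(\psi(t)-t_j)},&t>t_j,\\0,&t\leq t_j,\end{cases}
\qquad a_j=\chi_j(b)k^{s_j},\qquad A_j=\Op(a_j).
\]
Then $\chi_j'\geq0$, $\chi_j'(t)=0$ for $t\geq3$, and $\chi_j'(t)\geq\gamma\chi_j(t)$ for $t\leq2$. Also
\[
H_pa_j^2=2\chi_j\chi_j'k^{2s_j}H_pb+2s_ja_j^2\,k^{-1}H_pk .
\]
We claim that there are $c>0$, constants $M_j\geq0$ with $M_0=0$, and symbols $e_j$ homogeneous of degree $2s_j-m-1$ and supported in $\{b\geq t_j\}$, such that
\begin{equation}\label{symbolineq}
q_j:=H_pa_j^2+e_jp^2+M_j|\xi|^{m-1-j\kappa}a_0^2-c|\xi|^{m-1}a_j^2\geq0 .
\end{equation}
For $j=0$ we have $s_0>0$, and this follows from \eqref{positivity} with
\[
e_0=2C_0|\xi|^{-m-1}(\chi_0\chi_0'k^{2s_0}+s_0a_0^2).
\]
For $j\geq1$ take $e_j=2C_0|\xi|^{-m-1}\chi_j\chi_j'k^{2s_j}$. Then
\[
H_pa_j^2+e_jp^2\geq|\xi|^{m-1}\bigl(2c_0\chi_j\chi_j'k^{2s_j}-C_1a_j^2\bigr),
\]
with $C_1$ independent of $\gamma$. Fix $\gamma$ with $2c_0\gamma\geq C_1+1$. This gives \eqref{symbolineq} on $\{b\leq2\}$. On $\{b\geq2\}$ we have $a_j^2\leq C|\xi|^{-j\kappa}a_0^2$, so a large $M_j$ gives \eqref{symbolineq} there.

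Let $j<J$. The symbol $q_j$ has degree $2\sigma_j$ and is supported in $\{b\geq t_j\}\subset\{a_{j+1}\neq0\}$. With $\langle D\rangle=(1-\Delta)^{1/2}$, the operator $\Op(q_j)$ equals
\[
i[P,A_j^*A_j]+P\,\Op(e_j)P+M_jA_0^*\langle D\rangle^{m-1-j\kappa}A_0-cA_j^*\langle D\rangle^{m-1}A_j
\]
modulo an operator of order $2\sigma_j-\kappa=2\sigma_{j+1}$ with wavefront set in $\{b\geq t_j\}$. Here $\Delta$ is a Laplacian which is symmetric for the given density. Put $N_j=\|A_ju\|_{\frac{m-1}2}$ and $E=\|B'Pu\|+\|u\|$. Since $s_j\leq\frac{m-1}2$, Lemma \ref{calculus} $(i)$ gives
\[
|(Pu,\Op(e_j)Pu)|\leq CE^2,\qquad |(A_ju,A_jPu)|\leq CN_jE .
\]
Applying Lemma \ref{calculus} $(ii)$ to $q_j$ and absorbing $N_j$, we obtain
\[
N_j^2\leq C\Bigl(E^2+N_{j+1}^2+M_j\|A_0u\|^2_{\frac{m-1-j\kappa}2}\Bigr).
\]
We have $N_J\leq C\|u\|$ and $M_0=0$. Combining these inequalities for $j=0,\dots,J-1$ yields
\[
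N_0\leq CE+C\|A_0u\|_{\frac{m-1-\kappa}2}.
\]
By interpolation, the last norm is at most $\e N_0+C_\e\|u\|$ for any $\e>0$. Hence $N_0\leq CE$. Since $\WF(B)\subset\{a_0\neq0\}$, the proposition follows from Lemma \ref{calculus} $(i)$.
\end{proof}

\begin{cor}\label{solve}
For each $f\in C^\infty(M)$ there are $w,r\in L^2$ such that
\[
PB'^*w=B^*f-r,\qquad \|w\|+\|r\|\leq C\|f\|_{1-m}.
\]
\end{cor}

\begin{proof}
By Proposition \ref{apriori}, $(B'Pu,u)\mapsto(f,Bu)$ is a linear functional of norm at most $C\|f\|_{1-m}$ on a subspace of $L^2\oplus L^2$. Extend it, and represent it as $(w,B'Pu)+(r,u)$.
\end{proof}

\subsection{WKB construction}

\begin{prop}\label{wkb}
Let $N\geq1$. There are $\delta\in(0,\frac12)$ and $L^2$-bounded families $v_h,f_h^+,f_h^-\in C^\infty(M)$, depending linearly on $c\in\mathbb{C}^N$, with the following properties as $h\to0$:

\noindent$(i)$ $h^{m-1}Pv_h=f_h^-+f_h^++o(1)$ in $L^2$;

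\noindent$(ii)$ $f_h^\pm$ is microlocalized in $\{\pm(b-1)>3\delta\}$;

\noindent$(iii)$ $\Im(v_h,f_h^-)=-|c|^2+o(1)$.
\end{prop}

\begin{proof}
By Lemma \ref{escprop} $(ii)$ we may follow an orbit from $\Sigma\cap\{b=0\}$ to a point $z_0=(x_0,\xi_0)\in\Sigma$ with $b(z_0)=1$. We have $H_pb(z_0)>0$. Take coordinates near $x_0$ in which the density is $dx$. After localization in $x$, the operator $P$ has a real Weyl symbol $p^w$.

Let $p_h$ be the product of $h^mp^w(x,\xi/h)$ and a real compactly supported cutoff equal to one near $z_0$. Then $p_h$ converges in $C_c^\infty$, and its limit equals $p$ near $z_0$. On families microlocalized near $z_0$ we have $h^mP=\Op_h^w(p_h)+O(h^\infty)$.

We may assume that $\pa_\xi p(z_0)\neq0$. Otherwise $\pa_xp(z_0)\neq0$, and we carry out the construction below after conjugating by the unitary semiclassical Fourier transform. This composes Weyl symbols with a linear symplectic map which exchanges $x$ and $\xi$ up to sign. The construction does not use homogeneity, and cutting off the result near $x_0$ causes an error $O(h^\infty)$.

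Solve the eikonal equation $p_h(x,\pa\phi_h)=0$ near $x_0$, with data $\phi_h=\xi_0\cdot x$ on a hyperplane through $x_0$ transversal to $\pa_\xi p(z_0)$. The solutions are real and converge in $C^\infty$ to a function $\phi$ with $\pa\phi(x_0)=\xi_0$. Put $Y=\pa_\xi p(x,\pa\phi)\cdot\pa_x$. For $a\in C_c^\infty$ supported near $x_0$, stationary phase gives
\begin{equation}\label{transport}
h^{-1}\Op_h^w(p_h)(ae^{i\phi_h/h})=-ie^{i\phi_h/h}\bigl(Y+\tfrac12\operatorname{div}Y\bigr)a+o(1)\quad\text{in }L^2 .
\end{equation}

Choose a function $t$ near $x_0$ with $Yt=1$ and $t(x_0)=0$. For small $\tau>0$, let $\theta\in C_c^\infty(-2\tau,2\tau)$ be real and equal to one on $[-\tau,\tau]$. Let $a_1,\dots,a_N$ solve $(Y+\frac12\operatorname{div}Y)a_j=0$, with supports in a thin tube around the integral curve through $x_0$. Since $n\geq2$, we can prescribe their values on $\{t=0\}$ to be orthonormal for the measure $\frac12|\iota_Ydx|$. For $a=\sum c_ja_j$ put
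\[
v_h=\theta(t)\,a\,e^{i\phi_h/h},\qquad f_h^\pm=-i\,\mathbf{1}_{\{\pm t>0\}}\theta'(t)\,a\,e^{i\phi_h/h}.
\]
Then \eqref{transport} gives $(i)$. The integral curve lifts by $\pa\phi$ to the bicharacteristic through $z_0$, along which $b$ is strictly increasing. This gives $(ii)$ when the tube is thin and $\delta$ is small. Finally $\operatorname{div}(|a|^2Y)=0$, so that
\[
\Im(v_h,f_h^-)=-\int_{t<0}\theta\theta'|a|^2dx=-\frac12\int_{t=0}|a|^2|\iota_Ydx|=-|c|^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{deficiency}}

Fix $N$. Take $\delta,v_h,f_h^\pm$ from Proposition \ref{wkb}, and take $B,B'$ as in \eqref{cutoffs}. The function $f=h^{1-m}f_h^+$ satisfies $\|f\|_{1-m}=O(1)$ and $B^*f=f+O(h^\infty)$. Corollary \ref{solve}, applied for $c$ in a basis of $\mathbb{C}^N$, gives $w_h$ depending linearly on $c$ with
\[
\|w_h\|=O(1),\qquad PB'^*w_h=h^{1-m}f_h^++O(1)\quad\text{in }L^2 .
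\]
Put $u_h=v_h-B'^*w_h$. Then $u_h\in D_{\max}$ and $\|u_h\|=O(1)$. Since $m>1$, we have
\[
h^{m-1}Pu_h=f_h^-+o(1)\quad\text{in }L^2 .
\]
Moreover $(B'^*w_h,f_h^-)=(w_h,B'f_h^-)=O(h^\infty)$. Therefore
\[
h^{m-1}\Im(u_h,Pu_h)\to-|c|^2 ,
\]
uniformly for $|c|=1$. Fixing a small $h$, we conclude from Lemma \ref{flux} that $\dim\Ker(P^*+i)\geq N$. As $N$ is arbitrary, the first assertion follows.

Suppose now that $H_pk>0$ on $\Sigma\neq\emptyset$. Then $k$ is an escaping function of $p$, or $-k$ is one of $-p$. In either case $\Sigma\cap\{k=0\}\neq\emptyset$ by Lemma \ref{escprop} $(ii)$, so both statements hold. The first assertion therefore applies to $P$ and to $-P$.\qed

\section{The structure of a generic symbol}

In the remaining sections all perturbations belong to $\cS$. We write them in local coordinates, with a cutoff in $x$. When $\cS=\Sh$, a conic cutoff in $\xi$ is also understood wherever a formula is defined only near a given direction. Put
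\[
\cZ=\{z\in S^*M\mid\pa_\xi p(z)=0\},\qquad G=\{z\in\Sigma\mid\det\pa_\xi^2p(z)\neq0\}.
\]
Euler's identities $\xi\cdot\pa_\xi p=mp$ and $(\pa_\xi^2p)\xi=(m-1)\pa_\xi p$ show that $\cZ\subset\Sigma\setminus G$.

\begin{prop}\label{generic}
The symbols with the following properties are $C^\infty$-dense in $\cS$:

\noindent$(i)$ $dp\neq0$ on $\Sigma$;

\noindent$(ii)$ $\cZ$ is empty or a submanifold of dimension $n-1$;

\noindent$(iii)$ every non-constant orbit segment of $X$ in $\Sigma$ meets $G$.
\end{prop}

\begin{proof}
Choose a finite-dimensional subspace $\Lambda\subset\cS$ whose elements realize, at each point of $S^*M$, all jets of order $2n+2$ of elements of $\cS$. We show that $p_\lambda=p+\lambda$ has these properties for almost every $\lambda\in\Lambda$. By Sard's theorem, a submanifold of codimension $d$ in $S^*M\times\Lambda$ has, for almost every $\lambda$, a slice which is empty or a submanifold of dimension $2n-1-d$. The value $p_\lambda(z)$ depends submersively on $\lambda$, and so does $\pa_\xi p_\lambda(z)$. This gives $(i)$ and $(ii)$.

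For $(iii)$ we work in finitely many charts and write $A=\pa_\xi^2p_\lambda$. Given $\xi_0\neq0$ and a symmetric matrix $B$ with $B\xi_0=0$, put
\[
Q_B(\xi)=\tfrac12\langle B\xi,\xi\rangle\ell(\xi)^{m-2},
\]
where $\ell$ is linear and $\ell(\xi_0)=1$. At $\xi_0$, the function $Q_B$ and its gradient vanish, and its Hessian is $B$. A segment which avoids $G$ either lies in $\cZ$ or has a subsegment in $\Sigma\setminus(G\cup\cZ)$. We exclude the two cases in turn.

\emph{Segments in $\cZ$.} Along a non-constant segment in $\cZ$ we have $\dot x=0$, and $\nu=\pa_xp_\lambda$ is not parallel to $\xi$. Differentiating $\pa_\xi p_\lambda=0$ along the flow gives $A\nu=0$. On $\cZ$ the vector $A\nu$ lies in $\xi^\perp$. Adding $Q_B$ changes it by $B\nu$, which can be any element of $\xi^\perp$. Thus the conditions $\pa_\xi p_\lambda=0$, $\nu\notin\R\xi$, $A\nu=0$ define a submanifold of codimension $2n-1$. Almost all of its slices are countable, so they contain no non-constant segment.

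\emph{Segments in $\Sigma\setminus(G\cup\cZ)$.} On a subsegment, $A$ has constant rank $r$, with $1\leq r<n$. At one of its points, choose an invertible principal $r\times r$ submatrix $A_I$ and an index $i\notin I$. Let $F$ be the principal minor with indices $I\cup\{i\}$. Then $F(A)=0$ along the subsegment. At the chosen point, the Schur complement formula gives
\[
dF(A)B=\det A_I\,\langle Be,e\rangle
\]
for a non-zero vector $e\in\Ker A$. Since $A\xi\neq0$, $e$ is not parallel to $\xi$. Hence the point belongs to the open set
\[
\mathcal{O}_F=\{(z,\lambda)\mid\pa_\xi p_\lambda\neq0,\ dF(A)B\neq0\text{ for some symmetric }B\text{ with }B\xi=0\},
\]
and it is a common zero of the $2n+2$ functions
\begin{equation}\label{functions}
p_\lambda,\qquad H_{p_\lambda}^jF(A)\quad(0\leq j\leq2n).
\end{equation}

We claim that these functions have independent differentials in $\lambda$ on $\mathcal{O}_F$. Fix a point $(x_0,\xi_0,\lambda)\in\mathcal{O}_F$ and a matrix $B$ as in the definition. Let $\tau(x)$ be affine, with $\tau(x_0)=0$ and $d\tau(\pa_\xi p_\lambda)=1$ at that point. Consider the variation $\tau^jQ_B$ of the symbol. Along the trajectory issued from $(x_0,\xi_0)$, its Hamilton vector field is $O(t^{j+1})$. The first variation of the trajectory is thus $O(t^{j+2})$, and that of $F(A)$ along the trajectory is
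\[
t^j\,dF(A)B+O(t^{j+1}).
\]
This variation changes $H_{p_\lambda}^jF(A)$ and does not change the functions preceding it in \eqref{functions}. Since $p_\lambda(z)$ can also be varied, the claim follows. The common zero set therefore has codimension $2n+2>2n-1$, and almost all of its slices are empty. There are finitely many minors $F$, so $(iii)$ is proved.
\end{proof}

\section{Construction of a closed bicharacteristic}

In this section $n\geq3$, the symbol $p$ is as in Proposition \ref{generic}, $\Sigma\neq\emptyset$, and $X$ has no zero on $\Sigma$.

\begin{prop}\label{closing}
There are symbols in $\cS$, arbitrarily $C^1$-close to $p$, whose flow has a closed orbit $\gamma\subset\Sigma\setminus\cZ$ which meets $G$ and is embedded in $M$ by $\pi$. Here $\Sigma$, $\cZ$ and $G$ refer to the new symbol.
\end{prop}

\subsection{A control system}

Choose two-forms $\omega_1,\dots,\omega_L$ on $M$ which span $\Lambda^2T_x^*M$ at every point. The vector fields $(\iota_{\pa_\xi p}\omega_j)\cdot\pa_\xi$ annihilate $p$. Their radial projections to $S^*M$ therefore restrict to vector fields $V_j$ on $\Sigma$. On $\Sigma\setminus\cZ$ the map $\pi$ is a submersion, and the $V_j$ span its vertical space, which has dimension $n-2\geq1$.

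Fix $0<\e<\frac12$. A \emph{controlled trajectory} is a solution in $\Sigma$ of
\begin{equation}\label{control}
\dot z=(1+u_0(t))X+V(t),\qquad V(t)=\sum_{j=1}^Lu_j(t)V_j,
\end{equation}
where the control $u=(u_0,\dots,u_L)$ is smooth and $\sup|u|<\e$. It is \emph{closed} if $z$ and $u$ are periodic with a common period. A time $t$ is \emph{regular} if $z(t)\in G$ and $V(t)$ does not vanish at $z(t)$. Regularity is an open condition on $t$, $z$ and $u$.

\begin{lem}\label{steer}
Let $z$ be a controlled trajectory on $[t_0,t_1]$ with a regular time in $(t_0,t_1)$. Then any point near $z(t_0)$ is joined to any point near $z(t_1)$ by a controlled trajectory on $[t_0,t_1]$. Its control agrees with $u$ near $t_0$ and $t_1$, and tends to $u$ in $C^\infty$ as the two points tend to $z(t_0)$ and $z(t_1)$.
\end{lem}

\begin{proof}
We first show that, on $G$, the fields $X$, $V_j$ and $[X,V_j]$ span
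\[
\mathcal{E}=\Ker\alpha\cap T\Sigma .
\]
They lie in $\mathcal{E}$ by \eqref{contact}, and $\dim\mathcal{E}=2n-3$. The $V_j$ span the vertical space. Modulo $\pi_*X=\pa_\xi p$, the projections $\pi_*[V_j,X]$ equal $(\pa_\xi^2p)f_j$, where the covectors $f_j=\iota_{\pa_\xi p}\omega_j$ span $(\pa_\xi p)^\perp$. On $G$ the Hessian maps $(\pa_\xi p)^\perp$ onto $\xi^\perp$, by Euler's identity. The span therefore has dimension $(n-2)+(n-1)$, as required.

Let $I\subset(t_0,t_1)$ be an open interval of regular times. By the implicit function theorem, it suffices to show that variations of $u$ in $C_c^\infty(I)$ produce all first order variations of $z(t_1)$. Suppose they do not. Then there is a non-zero covector $\vartheta(t)\in T^*_{z(t)}\Sigma$, transported by the flow of \eqref{control}, which annihilates $X$ and all $V_j$ for $t\in I$. If $Y_t$ is the right side of \eqref{control}, then
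\[
\frac{d}{dt}\vartheta(W)=\vartheta([Y_t,W])
\]
for every vector field $W$ on $\Sigma$. Take $W=V_j$. Since $[V(t),V_j]$ is vertical, we obtain $\vartheta([X,V_j])=0$. Hence $\vartheta(t)$ is a non-zero multiple of $\alpha$ for $t\in I$.

Now let $W$ be any section of $\mathcal{E}$. The same formula gives $\alpha([Y_t,W])=0$, that is, $d\alpha(Y_t,W)=0$. The space $\mathcal{E}$ is a hyperplane in the symplectic space $\Ker\alpha\subset TS^*M$. The kernel of $d\alpha|_{\mathcal{E}}$ is thus a line, and by \eqref{contact} it is $\R X$. It follows that $V(t)\in\R X$ at $z(t)$. This is impossible, because $V(t)$ is non-zero and vertical, while $X$ is not vertical.
\end{proof}

\subsection{Closed controlled trajectories}

\begin{lem}\label{loop}
There is a closed controlled trajectory in $\Sigma\setminus\cZ$ which has a regular time and whose projection $c=\pi\circ z$ is an embedded circle.
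\end{lem}

\begin{proof}
\emph{Step 1: closing.} Every forward orbit of $X$ in $\Sigma$ meets the open set $G$. By compactness, there are finitely many compact sets $G_i\subset G$ such that every forward orbit meets their union, and such that some $V_{j(i)}$ has no zero on $G_i$. Take a small $\tau>0$ and a non-zero $\theta\in C_c^\infty(0,\tau)$ with $|\theta|<\e$. Let $u^{(i)}$ be the control whose only non-zero component is $u_{j(i)}=\theta$. Every arc on $[0,\tau]$ which starts in $G_i$ and has control $u^{(i)}$ has a regular time.

Start anywhere, follow $X$ until some $G_i$ is reached, apply $u^{(i)}$ for time $\tau$, and repeat indefinitely. Along a subsequence, the controlled arcs have the same index $i$ and their initial points converge in $G_i$. Apply Lemma \ref{steer} to the limiting arc. It allows us to join the initial point of a late arc of the subsequence to the final point of an earlier one. This gives a closed controlled trajectory with a regular time. Let $T$ be its period.

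\emph{Step 2: avoiding $\cZ$.} Let $[t_0,t_1]$ be a short interval of regular times. Keep the control on $[t_1,t_0+T]$ and move the initial point $z(t_1)$. The initial points whose trajectory meets $\cZ$ form a null set in $\Sigma$. Indeed, they lie in the smooth image of a manifold of dimension $(n-1)+1<2n-2$. Choose a nearby initial point outside this set, and close the trajectory on $[t_0,t_1]$ by Lemma \ref{steer}. The closing arc stays in $G$, so the new trajectory avoids $\cZ$.

Now $\dot c=(1+u_0)\pa_\xi p(z)\neq0$. Hence there is $\delta>0$ such that, on each time interval of length $\delta$, some local coordinate is strictly monotone along $c$. This property and the avoidance of $\cZ$ persist when $z$ is changed by a uniformly small amount. Divide $\R/T\mathbb{Z}$ into at least four consecutive closed intervals $J_i$ of length at most $\delta/2$.

\emph{Step 3: a regular time inside each $J_i$.} Suppose that the interior of $J_i$ contains no regular time. Multiply $u$ by a cutoff which vanishes on a very short interval inside $J_i$ and equals one outside a slightly larger interval. Solve \eqref{control} from $z(t_1)$, where $[t_0,t_1]$ is again an interval of regular times. The solution is uniformly close to the old one. On the short interval it is an orbit of $X$, so it meets $G$. Adding a very small bump to a suitable $u_j$ there creates a regular time. Close the trajectory on $[t_0,t_1]$ by Lemma \ref{steer}. Regular times previously found in the other intervals persist, so finitely many such changes suffice.

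\emph{Step 4: removing double points.} The curve $c$ is injective on each $J_i\cup J_{i+1}$. Let $J_i$ and $J_l$ be non-adjacent. Choose intervals of regular times inside $J_{i-1}$ and inside $J_{i+1}$. On the time interval between them, keep the control and move the initial point to a nearby point $y\in\Sigma$. Denote the projection of the resulting arc by $c_y$. For each $s\in J_i$ the map $y\mapsto c_y(s)$ is a submersion, since the arc avoids $\cZ$. Thus
\[
(y,s,t)\mapsto(c_y(s),c(t)),\qquad s\in J_i,\ t\in J_l,
\]
is transversal to the diagonal of $M\times M$. Since $n>2$, we have $c_y(J_i)\cap c(J_l)=\emptyset$ for almost every $y$. Choose such a $y$ close to the old initial point, and reconnect on the two regular intervals by Lemma \ref{steer}. This does not change the trajectory on $J_l$. Disjointness is stable under small changes, so we can treat all pairs $(i,l)$ in turn. The final curve $c$ is an injective immersion.
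\end{proof}

\subsection{Proof of Proposition \ref{closing}}

Let $z(t)=(c(t),\xi(t))$ be given by Lemma \ref{loop}. Put
\[
f(t)=(1+u_0)^{-1}\sum_{j=1}^Lu_j\,\iota_{\pa_\xi p}\omega_j\in T^*_{c(t)}M .
\]
Then $\langle f,\dot c\rangle=0$ and $|f|\leq C\e$, with $C$ independent of $\e$ and of the trajectory. Since $c$ is embedded, there is $\phi\in C^\infty(M)$ with $\phi=0$ and $d\phi=-f$ along $c$.

Choose $q_0\in\cS$ with $q_0(z(t))=1$ and $|q_0|\leq1$ on $S^*M$. In $\Sh$ take $q_0=|\xi|^m$. In $\Sd$ take $q_0=\langle Y(x),\xi\rangle^m$, where $|Y|\leq1$ and $Y(c(t))$ is the unit vector dual to $\xi(t)$. Let $\chi\in C_c^\infty(\R)$ equal one near zero, and for small $r>0$ set
\[
q=\chi\bigl(r^{-1}\operatorname{dist}(x,c)\bigr)\,\phi(x)\,q_0(x,\xi)\in\cS .
\]
On the support of $q$ we have $|\phi|\leq(C\e+O(r))\operatorname{dist}(x,c)$ and $|d\phi|\leq C\e+O(r)$. Therefore
\[
\limsup_{r\to0}\|q\|_{C^1(S^*M)}\leq C'\e ,
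\]
with $C'$ independent of $\e$ and of the trajectory.

The symbol $q$ vanishes on all fibers over $c$, and $H_q=f\cdot\pa_\xi$ along $z$. Hence $z$ is, up to parametrization, a closed characteristic orbit of $p+q$. The $\xi$-derivatives of the symbol along $z$ are unchanged, so this orbit avoids $\cZ$ and meets $G$. As $\e$ is arbitrary, the proof is complete.\qed

\section{Construction of a sink}

\begin{prop}\label{sink}
Let $p$ be as in Proposition \ref{generic}, with $\Sigma\neq\emptyset$. Then there are $\tilde p\in\cS$, arbitrarily $C^1$-close to $p$, such that $\tilde p$ or $-\tilde p$ has a sink.
\end{prop}

The proof occupies the next three subsections.

\subsection{The case of a radial point}

Suppose that $X$ vanishes at a point of $\Sigma$. Choose coordinates $(y,w)\in\R^{n-1}\times\R$, with dual coordinates $(\eta,\omega)$, in which this point is the covector $dw$ at the origin. Write
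\[
p=\omega^mf(y,w,\zeta),\qquad\zeta=\eta/\omega .
\]
At the point we have $f=0$, $f_y=f_\zeta=0$, and $\beta=-f_w\neq0$. Replacing $p$ by $-p$ if necessary, we assume that $\beta>0$.

The hypersurface $\Sigma$ is locally a graph $w=O(|y|^2+|\zeta|^2)$. On it, $X$ is given by $\dot y=f_\zeta$, $\dot\zeta=-f_y+f_w\zeta$, up to a positive factor equal to one at the point. The linearization of $X|_\Sigma$ is therefore
\[
-\frac\beta2I+\mathcal{H},\qquad
\mathcal{H}=\begin{pmatrix}f_{\zeta y}-\frac12f_w&f_{\zeta\zeta}\\-f_{yy}&-f_{y\zeta}+\frac12f_w\end{pmatrix},
\]
and $\mathcal{H}$ is a Hamiltonian matrix.

Adding a small multiple of $|\eta|^2\omega^{m-2}$, cut off in $x$, we make $B=f_{\zeta\zeta}$ invertible. Choose a symmetric matrix $K$, commuting with $B$, such that $BK$ has distinct positive eigenvalues. With $\chi$ a cutoff equal to one near the origin, add to the symbol
\[
\tfrac12R^2\langle Ky,y\rangle\,\chi(y/r,w/r)\,\omega^m .
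\]
This replaces $f_{yy}$ by $f_{yy}+R^2K$. After conjugation by $\operatorname{diag}(I,RI)$, the new matrix $R^{-1}\mathcal{H}$ tends to $\left(\begin{smallmatrix}0&B\\-K&0\end{smallmatrix}\right)$ as $R\to\infty$. This limit has simple, purely imaginary eigenvalues. The spectrum of a real Hamiltonian matrix is invariant under $\lambda\mapsto-\bar\lambda$. Hence $\mathcal{H}$ has purely imaginary spectrum for large $R$, and the point is a sink. For fixed $R$, the $C^1$ norm of the last perturbation is $O(r)$.

\subsection{The case without radial points, $n\geq3$}

By Proposition \ref{closing} we may assume that there is a closed orbit $\gamma$ as described there. Let $c=\pi(\gamma)$, and take a short arc of $\gamma$ in $G$. Choose coordinates $(s,y,w)\in\R\times\R^{n-2}\times\R$ near its projection with the following properties. The curve $c$ meets the chart only in $\{y=0,\ w=0\}$, the coordinate $s$ increases along $\gamma$, and the covector along $\gamma$ is a positive multiple of $dw$. This is possible because $c$ is embedded and $\xi\cdot\pa_\xi p=0$.

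Let $(\sigma,\eta,\omega)$ be the dual coordinates and put $\zeta=\eta/\omega$. Since $\pa_\sigma p>0$ on the arc, $\{p=0\}$ is locally given by $\sigma+\omega f(s,y,w,\zeta)=0$. With $s$ as time, the trajectories satisfy
\begin{equation}\label{reduced}
y'=f_\zeta,\qquad w'=f-\zeta\cdot f_\zeta,\qquad\zeta'=-f_y+f_w\zeta,\qquad(\log\omega)'=-f_w .
\end{equation}
Along $\gamma$ we have $f=0$ and $f_y=f_\zeta=0$. Put $e(s)=\pa_\sigma p(s,0,0;0,0,1)$. Euler's identity gives
\[
\det\pa_\xi^2p=-(m-1)^2e^2\det(ef_{\zeta\zeta})
\]
at $(s,0,0;0,0,1)$, so $f_{\zeta\zeta}$ is invertible on the arc.

We use two perturbations of the form $e(s)g(s,y,w)\omega^m$, cut off near $y=w=0$, where $g$ vanishes on $c$. Such a perturbation changes $f$ by $g$, up to terms which vanish on $\gamma$ to higher order than $g$.

First take $g=\e\psi(s)w$, where $\psi$ is a bump function with $\int\psi=1$. By \eqref{reduced}, $\gamma$ remains an orbit and $\mu$ is multiplied by $e^{-\e}$. The matrix $f_{\zeta\zeta}$ on $\gamma$ is unchanged. We may therefore assume that $\mu\neq1$.

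The sections $\{s=\mathrm{const}\}$ of $\Sigma$ carry the contact form $dw+\zeta\cdot dy$, which is a positive multiple of $\alpha$. By \eqref{contact}, the flow induces contact transformations between them. Their linearizations along $\gamma$ preserve the hyperplane $\{dw=0\}$ and act on it as positive multiples of symplectic matrices in the variables $(y,\zeta)$. In particular, the linearized return map acts on this hyperplane as $\mu^{-1/2}\Phi$ with $\Phi$ symplectic, and on the quotient line as $\mu^{-1}$.

Choose nearby values $s_1<s_2<s_3$ on the arc. Let $\Phi_1$, $\Phi_2$ and $\Phi_3$ be the symplectic matrices for the passages from $s_1$ to $s_2$, from $s_2$ to $s_3$, and from $s_3$ around $\gamma$ back to $s_1$. For $j=1,2$, the upper right block of $\Phi_j$ is
\[
(s_{j+1}-s_j)f_{\zeta\zeta}+O\bigl((s_{j+1}-s_j)^2\bigr),
\]
which is invertible. By Lemma \ref{lens}, there are symmetric matrices $K_1,K_2,K_3$ such that
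\begin{equation}\label{product}
\Phi_3S(K_3)\Phi_2S(K_2)\Phi_1S(K_1),\qquad S(K)=\begin{pmatrix}I&0\\K&I\end{pmatrix},
\end{equation}
has only the eigenvalues $\pm i$.

Now take $g=-\frac12\langle K(s)y,y\rangle$, where $K(s)$ is a smooth compactly supported approximation of $\sum_jK_j\delta(s-s_j)$. This perturbation preserves $\gamma$ and $\mu$. It adds $K(s)y$ to the linearized equation for $\zeta'$. If the approximation is good enough, the new matrix $\Phi$ is as close as we wish to a conjugate of \eqref{product}. The eigenvalues of the return map are then $\mu^{-1}$ and numbers close to $\pm i\mu^{-1/2}$. Thus $\gamma$ is a sink of the new symbol if $\mu>1$, and of its negative if $\mu<1$.

Finally, fix $K(s)$ and cut off the last perturbation in $|y|+|w|\leq r$. The linearization along $\gamma$ does not depend on $r$, and the $C^1$ norm of the perturbation is $O(r)$.

\subsection{The case without radial points, $n=2$}

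The argument here is the classical one for foliations of surfaces, which is also used in \cite{CB}. Put $\Sigma'=\Sigma$ if $\cS=\Sh$, and $\Sigma'=\Sigma/(\xi\sim-\xi)$ if $\cS=\Sd$. The orbits of $X$ define a non-singular foliation of the closed surface $\Sigma'$.

A point with $\pa_\xi p\neq0$ has a neighborhood $U\subset\Sigma'$ which $\pi$ maps diffeomorphically onto a disc $D$. There is a non-vanishing vector field $Y$ on $D$ such that $U$ is given by $\langle Y(x),\xi\rangle=0$. The leaves in $U$ project to the integral curves of $Y$. Write $p=\langle Y,\xi\rangle p_1$, with $p_1\neq0$ on $U$. In $\Sd$ this is a factorization of polynomials over $D$. Perturb $Y$ on a compact subset of $D$ and keep $p_1$ fixed. This changes $\Sigma'$ only in $U$. Hence every $C^\infty$-small change of the foliation, compactly supported in $U$, is realized by a $C^\infty$-small change of $p$ in $\cS$.

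Suppose that there is no closed leaf. By the theorems of Kneser and Denjoy \cite[Chapter I]{HH}, each component of $\Sigma'$ is then a torus, and its foliation is the suspension of a circle diffeomorphism $F$ with dense orbits. Choose $U$ in one component, away from the transversal circle, and tilt the leaves to one side in $U$. We obtain a continuous family of return maps $F_\e$. Their lifts satisfy $F_\e\geq F$, with strict inequality on an interval when $\e>0$. By minimality, $F_\e^N>F^N$ everywhere for some $N$. Since the rotation number of $F$ is irrational, that of $F_\e$ is strictly larger \cite[\S11.1]{KH}. By continuity it is rational for some arbitrarily small $\e$, and a closed leaf through $U$ appears.

If there was a closed leaf from the start, it meets $G$ by Proposition \ref{generic}. In both cases we have a closed leaf through a point with $\pa_\xi p\neq0$. A further small change near that point makes the derivative of its holonomy different from $\pm1$. The leaf lifts to a hyperbolic closed orbit in $\Sigma$. By \eqref{contact}, the derivative of its return map is $\mu^{-1}$. Thus $\mu\neq1$, and the orbit is a sink of the new symbol or of its negative. This completes the proof of Proposition \ref{sink}.\qed

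\subsection{Proof of Theorem \ref{main}}\label{pfmain}

Let $\cU$ be the set of $p\in\cS$ such that $p$ is elliptic, or $p$ or $-p$ has an escaping function. It is $C^1$-open by Lemma \ref{escprop} $(i)$. It is $C^1$-dense by Propositions \ref{generic} and \ref{sink} and Lemma \ref{attractor}.

If $p$ is elliptic, the level sets of $p$ in $T^*M\setminus0$ are compact, so $H_p$ is complete. Elliptic regularity gives $D_{\max}=H^m$ for every $P\in\cQ(p)$, so $P$ is essentially self-adjoint. Since $\cQ(p)\neq\emptyset$, conditions $(i)$, $(ii)$ and $(iii)$ all hold.

If $p\in\cU$ is not elliptic, apply Lemma \ref{escprop} $(iii)$ and Theorem \ref{deficiency} to $p$ or to $-p$. They show that $H_{p+v}$ is incomplete for every real $v$ of lower order, and that every $P\in\cQ(p)$ has an infinite deficiency index. Thus $(i)$, $(ii)$ and $(iii)$ all fail.\qed

\section{Proof of Corollaries \ref{stable} and \ref{lorentz}}\label{pfcor}

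\begin{proof}[Proof of Corollary \ref{stable}]
Ellipticity is an open condition, so $(iii)$ implies $(i)$ and $(ii)$. Suppose that $p(z_0)=0$ for some $z_0\in S^*M$. If $p$ does not take both signs, say $p\geq0$, add a small multiple of a symbol which is negative at $z_0$ and positive somewhere. Thus every neighborhood of $p$ contains a symbol which takes both signs. Such symbols form an open set, and they are not elliptic because $S^*M$ is connected. Hence every neighborhood of $p$ contains a non-elliptic element of $\cU$. By Theorem \ref{main}, $(i)$ and $(ii)$ fail.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lorentz}]
The map $g\mapsto p=\sum g^{jk}(x)\xi_j\xi_k$ is a homeomorphism, in the $C^1$ topologies, from the metrics of the given signature onto an open set of non-elliptic symbols in $\cS^2_{\mathrm{diff}}$. The preimage of $\cU$ is therefore open and dense. The operator $-\Box_g=-\operatorname{div}_g\operatorname{grad}_g$ is symmetric for the volume density of $g$, so it belongs to $\cQ(p)$. It commutes with complex conjugation, so its deficiency indices are equal. They are infinite by Theorem \ref{main}. The trajectories of $H_p$ project to affinely parametrized geodesics, and the last assertion follows from Lemma \ref{escprop} $(iii)$.
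\end{proof}

\appendix

\section{A lemma on symplectic matrices}

\begin{lem}\label{lens}
Let $\Phi_1,\Phi_2,\Phi_3\in\mathrm{Sp}(2d,\R)$, and suppose that the upper right $d\times d$ blocks of $\Phi_1$ and $\Phi_2$ are invertible. Then there are real symmetric matrices $K_1,K_2,K_3$ such that the square of \eqref{product} is $-I$.
\end{lem}

\begin{proof}
Write a symplectic matrix $\Phi$ as $\left(\begin{smallmatrix}A_\Phi&B_\Phi\\C_\Phi&D_\Phi\end{smallmatrix}\right)$. If $B_\Phi$ is invertible, then $D_\Phi B_\Phi^{-1}$ and $B_\Phi^{-1}A_\Phi$ are symmetric. In that case, for any symplectic $\Psi$, the upper right block of $\Psi S(K)\Phi$ is
\begin{equation}\label{block}
\bigl(A_\Psi+B_\Psi(K+D_\Phi B_\Phi^{-1})\bigr)B_\Phi .
\end{equation}

The matrix $A_{\Phi_3}B_{\Phi_3}^T$ is symmetric, and the block row $(A_{\Phi_3},B_{\Phi_3})$ has rank $d$. Hence $A_{\Phi_3}+iB_{\Phi_3}$ is invertible, and so is $A_{\Phi_3}+tB_{\Phi_3}$ for some real $t$. By \eqref{block}, we can choose $K_3$ so that $\Psi=\Phi_3S(K_3)\Phi_2$ has invertible $B_\Psi$.

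By \eqref{block} again, $\Theta=\Psi S(K_2)\Phi_1$ has $B_\Theta=B_\Psi WB_{\Phi_1}$, where $W$ is an arbitrary symmetric matrix determined by the choice of $K_2$. This block is symmetric exactly when $NW=WN^T$, where $N=(B_{\Phi_1}^T)^{-1}B_\Psi$. Every real square matrix is conjugate to its transpose by an invertible real symmetric matrix \cite{TZ}. We can therefore choose $K_2$ so that $B=B_\Theta$ is symmetric and invertible. Then
\[
\Theta=S(D_\Theta B^{-1})\,\mathcal{J}\,S(B^{-1}A_\Theta),\qquad\mathcal{J}=\begin{pmatrix}0&B\\-B^{-1}&0\end{pmatrix}.
\]
With $K_1=-D_\Theta B^{-1}-B^{-1}A_\Theta$, the matrix $\Theta S(K_1)$ is conjugate to $\mathcal{J}$, and $\mathcal{J}^2=-I$.
\end{proof}

\begin{thebibliography}{BCHH}

\bibitem[BCHH]{BCHH} J. Breen, A. Christian, K. Honda, Y. Huang, Convex hypersurface theory in contact topology, arXiv:1907.06025.

\bibitem[CR]{CR} Y. Carri\`ere, L. Rozoy, Compl\'etude des m\'etriques lorentziennes de $T^2$ et diff\'eomorphismes du cercle, Bol. Soc. Brasil. Mat. 25 (1994), 223--235.

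\bibitem[Ch]{Ch} J. Chaidez, Robustly non-convex hypersurfaces in contact manifolds, arXiv:2406.05979.

\bibitem[C]{C} Y. Colin de Verdi\`ere, Spectral theory of pseudodifferential operators of degree 0 and an application to forced linear waves, Anal. PDE 13 (2020), 1521--1537.

\bibitem[CB]{CB} Y. Colin de Verdi\`ere, C. Le Bihan, On essential-selfadjointness of differential operators on closed manifolds, Ann. Fac. Sci. Toulouse Math. 31 (2022), 1287--1302.

\bibitem[DH]{DH} J. J. Duistermaat, L. H\"ormander, Fourier integral operators II, Acta Math. 128 (1972), 183--269.

\bibitem[DZ]{DZ} S. Dyatlov, M. Zworski, \emph{Mathematical theory of scattering resonances}, Amer. Math. Soc., 2019.

\bibitem[Gi]{Gi} E. Giroux, Convexit\'e en topologie de contact, Comment. Math. Helv. 66 (1991), 637--677.

\bibitem[HH]{HH} G. Hector, U. Hirsch, \emph{Introduction to the geometry of foliations, Part A}, Vieweg, 1981.

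\bibitem[K]{K} W. Kami\'nski, Non-self-adjointness of the Klein--Gordon operator on a globally hyperbolic and geodesically complete manifold. An example, arXiv:1904.03691.

\bibitem[KK]{KK} F. Kassel, T. Kobayashi, Spectral analysis on standard locally homogeneous spaces, arXiv:1912.12601.

\bibitem[KH]{KH} A. Katok, B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge Univ. Press, 1995.

\bibitem[LRR]{LRR} A. Lazrag, L. Rifford, R. Ruggiero, Franks' lemma for $C^2$-Ma\~n\'e perturbations of Riemannian metrics and applications to persistence, J. Mod. Dyn. 10 (2016), 379--411.

\bibitem[MO]{MO} S. Mehdi, M. Olbrich, Harmonic analysis on compact standard quotients of non-Riemannian semisimple symmetric spaces, arXiv:2607.25528.

\bibitem[Me]{Me} R. Melrose, Spectral and scattering theory for the Laplacian on asymptotically Euclidian spaces, in \emph{Spectral and scattering theory}, Dekker, 1994, 85--130.

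\bibitem[NT]{NT} S. Nakamura, K. Taira, Essential self-adjointness of real principal type operators, Ann. H. Lebesgue 4 (2021), 1035--1059.

\bibitem[RS]{RS} M. Reed, B. Simon, \emph{Methods of modern mathematical physics II}, Academic Press, 1975.

\bibitem[R]{R} L. Rifford, Closing geodesics in $C^1$ topology, J. Differential Geom. 91 (2012), 361--381.

\bibitem[T]{T} K. Taira, Equivalence of classical and quantum completeness for real principal type operators on the circle, arXiv preprint, 2020.

\bibitem[TZ]{TZ} O. Taussky, H. Zassenhaus, On the similarity transformation between a matrix and its transpose, Pacific J. Math. 9 (1959), 893--896.

\bibitem[V1]{V1} A. Vasy, Microlocal analysis of asymptotically hyperbolic and Kerr--de Sitter spaces, Invent. Math. 194 (2013), 381--513.

\bibitem[V2]{V2} A. Vasy, Essential self-adjointness of the wave operator and the limiting absorption principle on Lorentzian scattering spaces, J. Spectr. Theory 10 (2020), 439--461.

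\bibitem[Z]{Z} M. Zworski, \emph{Semiclassical analysis}, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
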